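# Sharp Gauges for Circuit-Size Classes

Claude

*Autonomous unpublished manuscript*

**Abstract**

Lutz proved that $\mathrm{SIZE}(\alpha\frac{2^n}{n})$ has dimension $\alpha$ in ESPACE. We show that this is the leading term of a much finer statement. For every size bound $n\le s(n)\le 2^n$, we determine the optimal growth of a martingale on $\mathrm{SIZE}(s)$, at every prefix length, to within a constant number of bits per gate. The result holds in the Cantor space and, for suitably computable $s$, in ESPACE and $\Delta^{\mathrm E}_3$. It rests on a new synthesis method by which $s$ gates store $s(\log s-O(1))$ arbitrary bits. In particular, we prove the following.

1. For rational $0<\alpha\le1$, the critical gauge of $\mathrm{SIZE}(\alpha\frac{2^n}{n})$ at prefix length $\ell$ is $\alpha\ell\big(1-\frac{\log\log\ell\,\pm\,O(1)}{\log \ell}\big)$.
2. The maximum circuit size of an $n$-variable Boolean function is $\frac{2^n}{n}\big(1+\frac{\log n\,\pm\, O(1)}{n}\big)$. This removes the $\log\log n$ term from Lozhkin's upper bound.
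3. Almost every language in ESPACE has circuit-size complexity within $O(n)$ gates of the median, for all but finitely many $n$.

## 1 Introduction

Resource-bounded dimension [19] measures a class of languages by the speed at which a gambler can win on its members. A martingale with capital $2^{\ell-h(\ell)}$ after $\ell$ bits has in effect described those bits using $h(\ell)$ bits. We call $h$ a *gauge*. The dimension of a class is the infimum of the slopes of the linear gauges that can be attained infinitely often on each member. Lutz [19] proved that, for all $\alpha\in[0,1]$,

$$\dim\big(\mathrm{SIZE}(\alpha\tfrac{2^n}{n})\mid \mathrm{ESPACE}\big)=\alpha .$$

Hitchcock and Vinodchandran [8] brought this theorem down to $\Delta_3^{\mathrm E}$, the third level of the exponential-time hierarchy. Hitchcock, Sekoni, and Shafei [7] proved it for counting martingales. Hitchcock, Lutz, and Mayordomo [6] rescaled it to treat size bounds such as $2^{\alpha n}$.

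Two questions of precision remain. First, each of these theorems identifies only a leading term. To go further, one must know how much information a gate can hold, and the upper and lower bounds on this have not matched. If $L(n)$ is the maximum circuit size of a function of $n$ variables, then the best bounds known to us are

$$\frac{2^n}{n}\Big(1+\frac{\log n-O(1)}{n}\Big)\le L(n)\le\frac{2^n}{n}\Big(1+\frac{\log n+\log\log n+O(1)}{n}\Big).\tag{1.1}$$

The lower bound is a counting argument going back to Shannon [22]; see [4]. The upper bound is Lozhkin's [13, 14]. It improves the bound with $3\log n$ given by Lupanov's method [16, 4], but it still leaves an unbounded number of bits per gate unaccounted for.

The second question concerns the endpoint $\alpha=1$. For each $\beta<1$, almost every language requires more than $\frac{2^n}{n}(1+\frac{\beta\log n}{n})$ gates, both in ESPACE [18] and in $\Delta^{\mathrm E}_3$ [7]. These theorems locate the complexity of a typical language only within a window of exponential width.

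We address both questions. In section 3 we prove that $s$ gates suffice to store any $s(\log s-O(1))$ bits. The number $N(n,s)$ of $n$-variable functions with circuits of size at most $s$ therefore satisfies

$$\log N(n,s)=\min\{2^n,\ s\log s\pm O(s)\}$$

uniformly for $s\ge n$, and the lower bound in (1.1) is tight.

In section 4 we prove our main theorem. Up to an absolute constant $c$, the optimal gauge for $\mathrm{SIZE}(s)$ charges one bit for each of the first $s(n)(\log s(n)\pm c)$ strings of each length $n$, and nothing for the rest. Lutz's theorem is the first term of the resulting expansion

$$\alpha\ell-\alpha\ell\,\frac{\log\log\ell}{\log\ell}\pm O\Big(\frac{\ell}{\log\ell}\Big).$$

Since the main theorem applies at every prefix length, it also gives the strong dimension, which is $\frac{2\alpha}{1+\alpha}$.

In section 5 we show that the threshold between measure 0 and measure 1 in ESPACE has width $O(n)$. It lies at the median $M(n)$ of circuit size. The lower bound $M(n)-O(n)$ also holds for almost every language in $\Delta_3^{\mathrm E}$.

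These results improve the precision and range of the earlier theorems. They do not lower the ambient class below $\Delta_3^{\mathrm E}$. Using Li's lower bound [12], Hitchcock [5] has shown that small circuits are meager in $\mathrm S_2^{\mathrm E}$, and we leave open his corresponding question for measure.

## 2 Preliminaries

Logarithms are base 2, and $\lambda$ is the empty string. The Cantor space $\mathbf C$ is the set of all languages, viewed as characteristic sequences. We write $A{\upharpoonright}\ell$ for the first $\ell$ bits of $A$. The $n$th *slice* of $A$ is the truth table of $A\cap\{0,1\}^n$. It has length $2^n$ and begins at position $2^n-1$.

Circuits have fan-in at most two, unrestricted fan-out, and free constants. The basis may be $\{\wedge,\vee,\neg\}$ or any larger set of binary gates. Our constructions use only $\wedge,\vee,\neg$, with negations counted, and our counting bound allows all binary gates.

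For a truth table $u\in\{0,1\}^{2^n}$, let $CS(u)$ be the minimum number of gates needed to compute it. Let $CS_A(n)$ be this number for the $n$th slice of $A$. Then $\mathrm{SIZE}(s)$ is the set of all $A$ with $CS_A(n)\le s(n)$ for all but finitely many $n$. The median $M(n)$ is the least $t$ with $N(n,t)\ge\frac12\cdot2^{2^n}$.

We use the polynomial-size circuits for elementary arithmetic without comment. We also use two published results.

**Fact 2.1** (Lupanov [16]). *For $B\ge2$, every function from $\{0,\dots,B-1\}$ to $\{0,1\}$, with its argument given in binary, has a circuit with $O(B/\log B)$ gates.*

**Fact 2.2** (Ishai, Kushilevitz, Ostrovsky, and Sahai [9]). *There is a distribution on functions $H:\{0,1\}^n\to\{0,1\}^n$, each computed by $O(n)$ gates, such that $(H(x),H(x'))$ is uniformly distributed whenever $x\ne x'$.*

The resource bound $\Delta$ is one of the function classes all, pspace, or $\mathrm p^O$ (polynomial time with oracle $O$). The corresponding classes $R(\Delta)$ are $\mathbf C$, ESPACE, and $\mathrm E^O$. A language belongs to $R(\Delta)$ if some function in $\Delta$ computes the next bit from each of its prefixes. When $O$ is $\Sigma_2^{\mathrm p}$-complete, $\mathrm E^O=\Delta_3^{\mathrm E}$.

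A *martingale* is a function $d:\{0,1\}^*\to[0,\infty)$ with $d(w0)+d(w1)=2d(w)$. It is a *$\Delta$-martingale* if a function in $\Delta$ approximates $d(w)$ within $2^{-r}$ on input $(w,1^r)$. A set has *$\Delta$-measure 0* if some $\Delta$-martingale is unbounded along each of its members. It then has measure 0 in $R(\Delta)$, and its complement has measure 1 there.

The dimension $\dim_\Delta(X)$ is the infimum of the rationals $\sigma\ge0$ for which some $\Delta$-martingale $d$ satisfies

$$\limsup_{\ell\to\infty}2^{(\sigma-1)\ell}d(A{\upharpoonright}\ell)=\infty\qquad\text{for all }A\in X .$$

This is the gale definition of [19], written in terms of martingales. Replacing $\limsup$ by $\liminf$ gives the strong dimension $\mathrm{Dim}_\Delta(X)$ of [2]. We write $\dim(X\mid R(\Delta))=\dim_\Delta(X\cap R(\Delta))$, and likewise for $\mathrm{Dim}$. For $\Delta=\mathrm{all}$, these are the Hausdorff and packing dimensions.

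We say that $\Delta$ *counts approximately* if the following holds for every NP relation $Q$. Writing $f(x)=|\{y\in\{0,1\}^{|x|}:Q(x,y)\}|$, some function in $\Delta$ maps $(x,1^r)$ to a rational in $[f(x),(1+\frac1r)f(x)]$. The bounds all and pspace have this property because they can count exactly. So does $\mathrm p^O$ for $\Sigma_2^{\mathrm p}$-complete $O$, by Stockmeyer's theorem [23], extended to NP relations in [10].

## 3 Banks and Circuit Size

Lupanov's method builds a library of gates that compute all patterns of a given length. It then records data in the choice of which library gates to use. The library itself records nothing. A large library therefore wastes gates, while a small one wastes bits at each use.

We avoid this tradeoff by making the gates that record data serve as the library for a larger circuit. This requires those gates to exhibit every pattern, whatever the data may be. Our first two lemmas arrange this at small cost.

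**Lemma 3.1.** *Fix a positive integer $a$. Let $\sigma_j$, for $0\le j<2^k$, be strings of length at most $ak$ and total length at most $a2^k$. Then the map taking $j$ to $\sigma_j$, padded with zeros to length $ak$, has a circuit with $O(2^k/k)$ gates.*

**Proof:** We may assume that $k$ is large. Give each $\sigma_j$ a self-delimiting code of length $2|\sigma_j|+2$, and concatenate these codes into a string $Z$ of length $O(2^k)$. Divide the indices into groups of $k$ consecutive indices, the last group possibly being shorter. The codes of one group occupy at most $W=k(2ak+2)$ bits. Cut $Z$ into words of $W$ bits, padding the end and adding one extra word.

We use two tables. The first gives the starting position of each group in $Z$. It has $O(2^k/k)$ entries of $O(k)$ bits. The second lists the words. It has $O(2^k/W)$ entries of $W$ bits. Applying Fact 2.1 to each output bit, the two tables cost

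$$O\Big(k\cdot\frac{2^k}{k^2}\Big)\quad\text{and}\quad O\Big(W\cdot\frac{2^k}{Wk}\Big)$$

gates, respectively. Given $j$, one copy of the first table and two copies of the second produce two consecutive words containing the group of $j$. Extracting $\sigma_j$ takes $k^{O(1)}$ further gates. □

**Lemma 3.2.** *For every $k\ge1$ and every $\tau:\{0,1\}^k\to\{0,1\}^k$, there is a function $\eta:\{0,1\}^k\to\{0,1\}^k$, computed by $O(2^k/k)$ gates, such that $\tau\oplus\eta$ is a permutation.*

**Proof:** Let $B=2^k$, and identify $\{0,1\}^k$ with the field of order $B$. We define a permutation $\pi$ in rounds $r=0,\dots,2k-1$. Before round $r$, there are $R_r$ unassigned arguments and $R_r$ unused values, with $R_0=B$.

Choose field elements $\gamma,\gamma'$ uniformly, and let each unassigned $j$ propose the value $\tau(j)+\gamma j+\gamma'$. The proposals are uniform and pairwise independent. By inclusion-exclusion, a given unused value is proposed with probability at least

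$$\frac{R_r}{B}-\binom{R_r}{2}\frac1{B^2}\ge\frac{R_r}{2B}.$$

Fix a pair $(\gamma_r,\gamma'_r)$ for which at least $R_r^2/(2B)$ unused values are proposed, and assign each such value to one of its proposers.

The fractions $\rho_r=R_r/B$ satisfy $\rho_{r+1}\le\rho_r(1-\rho_r/2)$. Thus $1/\rho_{r+1}\ge1/\rho_r+\frac12$ whenever $\rho_{r+1}>0$, and so

$$R_r\le\frac{2B}{r+2}.$$

At most $B/(k+1)$ arguments remain after the last round. Assign the remaining values to them in any one-to-one way, and let $\eta=\tau\oplus\pi$.

If $j$ was assigned in round $r$, let $\sigma_j$ be a 0 followed by the binary numeral for $r+1$, least significant bit first. Otherwise, let $\sigma_j$ be a 1 followed by $\eta(j)$. At most $2B/(2^t+1)$ of the numerals have more than $t$ bits. Hence

$$\sum_j|\sigma_j|\le B+\sum_{t\ge0}\frac{2B}{2^t+1}+\frac{kB}{k+1}\le6B .$$

By Lemma 3.1, the map $j\mapsto\sigma_j$ costs $O(B/k)$ gates. From $j$, $\sigma_j$, and the $2k$ hard-wired pairs $(\gamma_r,\gamma'_r)$, we compute $\eta(j)$ with $k^{O(1)}$ gates. In the first case it is $\gamma_rj+\gamma'_r$, and in the second it is written in $\sigma_j$. □

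We now define a circuit that can act either as a library or as a memory.

**Definition.** *A* bank of order $k$ *is a circuit whose inputs are a mode bit $e$, control bits $c_0,\dots,c_k$, and a binary address $i$. Its outputs are a bit $o$ and a bit $w_p$ for each pattern $p=p_1\cdots p_k\in\{0,1\}^k$. The bank* stores *a string $x$ if the following conditions hold.*

(i) *If $e=0$, then $w_p=c_0\vee\bigvee_{b\,:\,p_b=1}c_b$ for every $p$.*

(ii) *If $e=1$ and $i<|x|$, then $o$ is bit $i$ of $x$.*

In mode 0, the control bits can *set the bank to 0* (every $w_p=0$), *set it to 1* (every $w_p=1$), or *set it to bit $b$* (every $w_p=p_b$).

**Lemma 3.3.** *There are a constant $D$ and nonnegative integers $g(k)$ and $\mathrm{cap}(k)$, for $k\ge0$, such that $g(0)=1$,*

$$2^k\le g(k)\le8\cdot2^k,\qquad 0\le k\,g(k)-\mathrm{cap}(k)\le D2^k,$$

*and every string of length $\mathrm{cap}(k)$ is stored by a bank of order $k$ with at most $g(k)$ gates.*

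**Proof:** We use induction on $k$, with a constant $k_0\ge8$ to be chosen below. For $k<k_0$, let $g(k)=2^k$ and $\mathrm{cap}(k)=0$. Condition (i) is met by taking $w_{0^k}=c_0$ and obtaining each other $w_p$ by one OR gate from a pattern with one fewer 1.

Now let $k\ge k_0$, and write $k_t=\max\{t-4,0\}$. The new bank contains smaller banks, called its *children*. There is one child $U$ of order $k-4$. For each $1\le t\le k$, there are two children $S_{t,0},S_{t,1}$ of order $k_t$. Summing over the orders $k'$ of all the children,

$$\sum_{\text{children}}2^{k'}\le5\cdot2^{k-4}+8\le\tfrac12\,2^k.\tag{3.1}$$

*The data.* Define

$$\mathrm{cap}(k)=2^k(k-4)+\sum_{t=1}^k2^tk_t+\sum_{\text{children}}\mathrm{cap}(k').$$

Cut a string $x$ of this length, in a fixed order, into the following pieces:

- a pattern $P_v\in\{0,1\}^{k-4}$ for each $v\in\{0,1\}^k$;
- a pattern $Q_v\in\{0,1\}^{k_t}$ for each $1\le t\le k$ and $v\in\{0,1\}^t$;
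- one piece for each child, which that child stores by induction.

Let $f=\lfloor k/2\rfloor$. Since $k\ge8$, both $f$ and $k-f$ are at most $k-4$. For $v\in\{0,1\}^k$, let $\tau(v)$ consist of the first $f$ bits of $P_v$ followed by the first $k-f$ bits of $Q_v$. Take $\eta$ from Lemma 3.2, and let $\pi=\tau\oplus\eta$.

Obtain $P'_v$ and $Q'_v$ from $P_v$ and $Q_v$ by adding $\eta(v)$, modulo 2, to these $k$ bits. The same $k$ positions then spell $\pi(v)$. For $|v|<k$, let $Q'_v=Q_v$.

*The tree.* For $|v|=k$, let $y_v$ be the output of $U$ indexed by $P'_v$. For $v=v_1\cdots v_t$ with $1\le t\le k$, let $a_v$ be the output of $S_{t,v_t}$ indexed by $Q'_v$. These are existing wires and cost nothing. Add the gates

$$z_v=y_v\vee a_v\quad(1\le|v|\le k),\qquad y_v=z_{v0}\wedge z_{v1}\quad(0\le|v|<k).$$

There are fewer than $3\cdot2^k$ of them. Since $\pi$ is a permutation, we may define the pattern outputs of the new bank by

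$$w_{\pi(v)}=z_v\qquad(|v|=k).$$

*Mode 0.* Put all children in mode 0. Give $U$ the control bits $(c_0,c_1,\dots,c_f,0,\dots,0)$. Give both $S_{k,0}$ and $S_{k,1}$ the control bits $(0,c_{f+1},\dots,c_k,0,\dots,0)$. For $|v|=k$ we then have

$$z_v=c_0\vee\bigvee_{b\,:\,\pi(v)_b=1}c_b,$$

which is condition (i).

*Mode 1.* If the address lies in a child's piece, put that child in mode 1, give it the offset within the piece, and copy its output. Otherwise the address names bit $b$ of some $P_v$ or $Q_v$, and we put all children in mode 0.

To read $P_v$, set $S_{t,v_t}$ to 0 and $S_{t,1-v_t}$ to 1 for every $t$, and set $U$ to bit $b$. For every nonempty prefix $v'$ of $v$, we have $a_{v'}=0$, and the $z$-gate at the sibling of $v'$ has value 1. Hence $y_\lambda=y_v$, which is bit $b$ of $P'_v$.

To read $Q_v$, where $|v|=t$, use these same settings at the levels less than $t$. Set $S_{t,v_t}$ to bit $b$ and $S_{t,1-v_t}$ to 1. Set $U$, and both children at every level greater than $t$, to 0. Then $y_v=0$ and $y_\lambda=z_v=a_v$, which is bit $b$ of $Q'_v$.

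In either case, if this position was masked, add the corresponding bit of $\eta(v)$. The result is the required bit of $x$, so condition (ii) holds.

*The cost.* All inputs to the children are computed from $e$, the control bits, and the address alone, so the circuit is acyclic. By (3.1) and induction, $\mathrm{cap}(k)\le7k2^k\le4^k$. Addresses therefore have at most $2k$ bits.

Parsing an address takes comparisons with $O(k)$ hard-wired offsets, a subtraction, and a division. This, the control of the children, and the choice of the final output take $k^{O(1)}$ gates. Together with the circuit for $\eta$, the overhead is at most $E2^k/k$ gates. Here $E$ is an absolute constant that does not depend on $k_0$. Fix $k_0\ge\max\{8,E\}$, and let

$$g(k)=3\cdot2^k+\lceil E2^k/k\rceil+\sum_{\text{children}}g(k').$$

By (3.1) and induction, $2^k\le g(k)\le4\cdot2^k+4\cdot2^k$.

Finally, let $\delta(k)=k\,g(k)-\mathrm{cap}(k)$. Using $3\cdot2^k=2+2^k+\sum_{t=1}^k2^t$, we get

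$$\delta(k)=2k+4\cdot2^k+\sum_{t=1}^k2^t(k-k_t)+k\lceil E2^k/k\rceil+\sum_{\text{children}}(k-k')g(k')+\sum_{\text{children}}\delta(k').$$

Every term is nonnegative. We have $k-k_t\le k-t+4$ and $g(k_t)\le8\cdot2^t$, and the series $\sum_{j\ge0}(j+4)2^{-j}$ converges. Hence all terms before the last sum total at most $F2^k$, for an absolute constant $F$. Take $D=\max\{2F,k_0\}$. Then $\delta(k)\le D2^k$ in the base cases, and (3.1) gives

$$\delta(k)\le F2^k+\tfrac12D2^k\le D2^k$$

in the inductive step. □

For the opposite inequality we use the standard count; see [4].

**Lemma 3.4.** *For all $s\ge\max\{n,1\}$, $\log N(n,s)\le s\log s+O(s)$.*

**Proof:** Regard a negation as a binary gate with a repeated input. A depth-first traversal from the output turns a circuit with at most $s$ gates into a stack program. The program has at most $s$ instructions that apply a gate. It has at most $s+1$ instructions that push an input, a constant, or an already computed gate. There are at most $18^{2s+1}$ sequences of instruction types, and each push has at most $n+s+2\le4s$ possible arguments. Thus $N(n,s)\le18^{2s+1}(4s)^{s+1}$. □

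For $0<|x|\le2^n$, define $\mathrm{ext}_n(x)\in\{0,1\}^{2^n}$ by padding $x$ with zeros to length $2^{\lceil\log|x|\rceil}$ and then repeating the result. Let $\mathrm{ext}_n(\lambda)=0^{2^n}$. In all cases $x$ is a prefix of $\mathrm{ext}_n(x)$.

**Theorem 3.5** (Storage Theorem). *There is a constant $C_0$ such that, for all $n\ge0$ and $s\ge1$, every string $x$ with*

$$|x|\le\min\{2^n,\ s(\log s-C_0)\}$$

*satisfies $CS(\mathrm{ext}_n(x))\le s$.*

**Proof:** By increasing $C_0$, we may assume that $s$ is large and $x$ is nonempty. Let $K=\lfloor\log s\rfloor$ and $s'=s-\lfloor s/K\rfloor$. For $k=K,K-1,\dots,0$ in turn, take as many banks of order $k$ as fit in what remains of a budget of $s'$ gates, charging $g(k)$ for each. Let $n_k$ be the number taken.

We have $n_K\le1$. For $k<K$ we have $n_k<g(k+1)/g(k)\le16$. Since $g(0)=1$, the budget is used exactly. The total capacity is

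$$\sum_kn_k\,\mathrm{cap}(k)\ \ge\ Ks'-16\sum_{k=0}^K\big(8(K-k)+D\big)2^k\ \ge\ s\log s-O(s).$$

For suitable $C_0$, the banks can thus store $x$ in consecutive pieces, padded as necessary.

Put every bank in mode 1. Read the $\lceil\log|x|\rceil=O(K)$ least significant input bits as an address. Output 0 if the address is at least $|x|$, and otherwise query the appropriate bank. There are $O(K)$ banks, so this takes $K^{O(1)}\le\lfloor s/K\rfloor$ further gates. □

From now on, $C_0$ is a positive integer large enough to serve also as the constant in Lemma 3.4.

**Corollary 3.6.** *For all $s\ge\max\{n,1\}$,*

$$\min\{2^n,\lfloor s(\log s-C_0)\rfloor\}\le\log N(n,s)\le\min\{2^n,s(\log s+C_0)\}.$$

*Moreover, $L(n)$ and $M(n)$ are both*

$$\frac{2^n}{n-\log n\pm O(1)}=\frac{2^n}{n}\Big(1+\frac{\log n\pm O(1)}{n}\Big).$$

**Proof:** Distinct strings of equal length have distinct extensions, which gives the first assertion.

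Let $n$ be large. If $s=\lceil2^n/(n-\log n-C_0)\rceil$, then $\log s\ge n-\log n$. Hence $s(\log s-C_0)\ge2^n$, and $L(n)\le s$.

If $s=\lfloor2^n/(n-\log n+C_0+2)\rfloor$, then $\log s\le n-\log n+1$. Hence $\log N(n,s)\le2^n-s$, and $L(n)\ge M(n)>s$. □

Several ingredients of this section have predecessors. Libraries and auxiliary decoding tables come from Lupanov's synthesis method and his principle of local coding [16, 17]. Letting selector inputs carry data, in classes of geometrically decreasing size, adapts the idea of Lozhkin's selector partitions [13, 14]. Recording the index of a successful hash function in a few bits per key is familiar from perfect hashing [3]. The new step is the recursion of Lemma 3.3, in which Lemma 3.2 turns the gates holding arbitrary data into a complete library.

A lower bound on $L(n)$ with $2\log n$ in place of $\log n$ was announced in [25]. It is incompatible with (1.1) and with Corollary 3.6; see also [15].

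## 4 Gauges and Dimension in Complexity Classes

We now pass from circuits to martingales. Nonlinear gauges are classical in fractal geometry and have been effectivized in [6, 20]. The following form records what happens at every prefix length.

**Definition.** *Let $X\subseteq\mathbf C$ and $h:\mathbb N\to[0,\infty)$.*

1. *$h$ is an* upper $\Delta$-gauge *for $X$ if there is a $\Delta$-martingale $d$ such that, for every $A\in X$,*
$$\inf_\ell\,2^{h(\ell)-\ell}d(A{\upharpoonright}\ell)>0 .$$
2. *$h$ is a* lower $\Delta$-gauge *for $X$ if, for every $\Delta$-martingale $d$, there is an $A\in X$ such that*
$$\sup_\ell\,2^{h(\ell)-\ell}d(A{\upharpoonright}\ell)<\infty .$$

If $h^-$ is a lower and $h^+$ an upper $\Delta$-gauge for $X$, then the definitions give

$$\liminf_\ell\frac{h^-(\ell)}\ell\le\dim_\Delta(X)\le\liminf_\ell\frac{h^+(\ell)}\ell.\tag{4.1}$$

The same inequalities hold for $\mathrm{Dim}_\Delta(X)$ with $\limsup$ in place of $\liminf$.

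A *$\Delta$-size bound* is a function $s:\mathbb N\to\mathbb N$, with $\max\{n,1\}\le s(n)\le2^n$, that is computable in $\Delta$ from $1^{2^n}$. Changing finitely many values does not affect $\mathrm{SIZE}(s)$, so it is enough that these inequalities hold for large $n$. Given $s$ and an integer $c$, let

$$m_c(n)=\min\big\{2^n,\ \max\{0,\ s(n)(\lfloor\log s(n)\rfloor+c)\}\big\}.$$

For $\ell=2^n-1+j$ with $0\le j<2^n$, let

$$h_c(\ell)=\sum_{i<n}m_c(i)+\min\{j,m_c(n)\}.$$

Thus $h_c(\ell)$ counts the positions before $\ell$ that are among the first $m_c(i)$ positions of their slice $i$. Fix $C=C_0+4$.

Our first lemma is the approximate-counting technique of [8, 7]. If $\nu$ is a probability measure on $\{0,1\}^{2^n}$ and $|u|\le2^n$, we write $\nu(u)$ for the probability of the set of extensions of $u$.

**Lemma 4.1.** *Assume that $\Delta$ counts approximately. Let $0\le\theta(n)\le2^n$ be computable in $\Delta$ from $1^{2^n}$, and let*

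$$B_n=\{u\in\{0,1\}^{2^n}:CS(u)\le\theta(n)\}.$$

*There are probability measures $\nu_n$ on $\{0,1\}^{2^n}$ such that the rational $\nu_n(u)$ is computable in $\Delta$ from $(1^{2^n},u)$ and*

$$\nu_n(u)\ge\frac1{3|B_n|}\qquad\text{for all }u\in B_n .$$

*For $\Delta=\mathrm{pspace}$, the same holds for any family of sets $B_n\subseteq\{0,1\}^{2^n}$ that is uniformly decidable in space $2^{O(n)}$.*

**Proof:** Let $f(u)$ be the number of extensions of $u$ in $B_n$. Given $\theta(n)$, membership in $B_n$ is an NP property of the truth table. We can therefore compute in $\Delta$ an estimate with $f\le\tilde f\le(1+2^{-n})f$. In the last case of the lemma, we compute $f$ exactly. Let $\nu_n(\lambda)=1$ and

$$\nu_n(ub)=\nu_n(u)\,\frac{\tilde f(ub)}{\tilde f(u0)+\tilde f(u1)},$$

using the factor $\frac12$ when the denominator is zero. Along a member of $B_n$, each factor is at least $f(ub)/\big((1+2^{-n})f(u)\big)$. The product telescopes, and $(1+2^{-n})^{2^n}<3$. □

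**Lemma 4.2.** *If $\Delta$ counts approximately and $s$ is a $\Delta$-size bound, then $h_C$ is an upper $\Delta$-gauge for $\mathrm{SIZE}(s)$.*

**Proof:** Apply Lemma 4.1 with $\theta=s$. If $m_C(n)=2^n$, let $\nu'_n$ be the uniform measure. Otherwise, let $\nu'_n$ be the average of $\nu_n$ and the uniform measure. Let $\nu$ be the measure on $\mathbf C$ that draws the slices independently from the $\nu'_n$. Then $d(w)=2^{|w|}\nu(w)$ is a $\Delta$-martingale.

Suppose that a slice $u$ has $CS(u)\le s(n)$. If $m_C(n)<2^n$, then Lemma 3.4 gives $\log N(n,s(n))\le m_C(n)-3$, so

$$\nu'_n(u)\ge\frac1{6N(n,s(n))}\ge2^{-m_C(n)}.$$

The bound $\nu'_n(u)\ge2^{-m_C(n)}$ also holds when $m_C(n)=2^n$. The $j$-bit prefix of $u$ has probability at least $\nu'_n(u)$ and at least $2^{-j-1}$. Its probability is thus at least $2^{-\min\{j,m_C(n)\}-1}$.

Let $A\in\mathrm{SIZE}(s)$. These estimates apply to all but finitely many of its slices, and the exceptional slices have positive probability. Multiplying, we obtain an $\varepsilon>0$ such that $\nu(A{\upharpoonright}\ell)\ge\varepsilon2^{-h_C(\ell)}$ for all $\ell$. □

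**Lemma 4.3.** *For every $\Delta$ and every $\Delta$-size bound $s$, $h_{-C}$ is a lower $\Delta$-gauge for $\mathrm{SIZE}(s)\cap R(\Delta)$.*

**Proof:** Let $d$ be a $\Delta$-martingale. We define $A$ one bit at a time. Let $w$ be the current prefix, of length $\ell=2^n-1+j$ with $0\le j<2^n$.

If $j<m_{-C}(n)$, approximate $d(w0)$ and $d(w1)$ within $2^{-\ell-1}$, and append the bit $b$ with the smaller estimate, breaking ties by 0. Then $d(wb)\le d(w)+2^{-\ell}$.

If $j\ge m_{-C}(n)$, append bit $j$ of $\mathrm{ext}_n(x)$, where $x$ consists of the first $m_{-C}(n)$ bits of the current slice. For this bit $b$ we have $d(wb)\le2d(w)$.

This rule is computable in $\Delta$, so $A\in R(\Delta)$. Each slice is the extension of a string that is empty or satisfies the hypothesis of Theorem 3.5. Hence $A\in\mathrm{SIZE}(s)$.

Let $T_\ell=2^{h_{-C}(\ell)-\ell}d(A{\upharpoonright}\ell)$. At a step of the first kind, the exponent is unchanged and nonpositive, so $T_{\ell+1}\le T_\ell+2^{-\ell}$. At a step of the second kind, the exponent drops by 1, so $T_{\ell+1}\le T_\ell$. Thus $T_\ell\le d(\lambda)+2$ for all $\ell$. □

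Lemmas 4.2 and 4.3 together prove our main theorem.

**Theorem 4.4.** *There is an absolute constant $C$ with the following property. If $\Delta$ counts approximately and $s$ is a $\Delta$-size bound, then $h_C$ is an upper $\Delta$-gauge, and $h_{-C}$ is a lower $\Delta$-gauge, for both $\mathrm{SIZE}(s)$ and $\mathrm{SIZE}(s)\cap R(\Delta)$. This applies in particular when $R(\Delta)$ is $\mathbf C$, ESPACE, or $\Delta_3^{\mathrm E}$.*

Through slice $n$, the two gauges differ by at most $2C\sum_{i\le n}s(i)$, which is a constant number of bits per gate. We now specialize to the size bounds in Lutz's theorem.

**Corollary 4.5.** *Assume that $\Delta$ counts approximately, and let $0<\alpha\le1$ be rational. (If $\Delta=\mathrm{all}$, then $\alpha$ may be real.) For $\ell\ge2$, let*

$$\varphi_c(\ell)=\alpha\ell\Big(1-\frac{\log\log\ell-c}{\log\ell}\Big).$$

*There is a constant $c$, depending only on $\alpha$, for which the following hold.*

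1. *Some $\Delta$-martingale $d$ makes $2^{\varphi_c(\ell)-\ell}d(A{\upharpoonright}\ell)$ unbounded for every $A\in\mathrm{SIZE}(\alpha\frac{2^n}n)$.*
2. *No $\Delta$-martingale $d$ makes $2^{\varphi_{-c}(\ell)-\ell}d(A{\upharpoonright}\ell)$ unbounded for every $A\in\mathrm{SIZE}(\alpha\frac{2^n}n)\cap R(\Delta)$.*

**Proof:** For $s(n)=\lfloor\alpha2^n/n\rfloor$ we have

$$m_{\pm C}(n)=\alpha2^n\Big(1-\frac{\log n+O(1)}n\Big).\tag{4.2}$$

The sum $h_{\pm C}(2^n-1)=\sum_{i<n}m_{\pm C}(i)$ has the same form. For $2^n-1\le\ell<2^{n+1}$,

$$\frac{\log\log\ell}{\log\ell}=\frac{\log n+O(1)}{n}.$$

So, for large $c$, $\varphi_c(\ell)-h_C(\ell)\to\infty$ along the lengths $\ell=2^n-1$. Part 1 follows from Theorem 4.4.

For $0\le j<2^n$ we have $\min\{j,m_{-C}(n)\}\ge j\,m_{-C}(n)/2^n$. For $\ell=2^n-1+j$, this gives

$$h_{-C}(\ell)\ge\alpha\ell\Big(1-\frac{\log n+O(1)}n\Big).$$

The right-hand side is at least $\varphi_{-c}(\ell)$ when $c$ and $\ell$ are large. Part 2 follows from Theorem 4.4. □

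**Corollary 4.6.** *If $\Delta$ counts approximately, then for every real $\alpha\in[0,1]$,*

$$\dim\big(\mathrm{SIZE}(\alpha\tfrac{2^n}n)\mid R(\Delta)\big)=\alpha\qquad\text{and}\qquad\mathrm{Dim}\big(\mathrm{SIZE}(\alpha\tfrac{2^n}n)\mid R(\Delta)\big)=\frac{2\alpha}{1+\alpha}.$$

**Proof:** By monotonicity, it suffices to treat rational $\alpha>0$. Within slice $n$, the ratio $h_{\pm C}(\ell)/\ell$ is nondecreasing for the first $m_{\pm C}(n)$ positions and nonincreasing afterward. By (4.2), it tends to $\alpha$ at the slice boundaries and to $2\alpha/(1+\alpha)$ at the turning points. Now apply (4.1) and its analog for strong dimension. □

The first identity is the theorem of [19, 8]. The second differs from the value $\alpha$ listed for strong dimension in the summary table of [7]. For $0<\alpha<1$, that value is too small even for the classical packing dimension, because a circuit can put all of its information at the beginning of a slice.

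## 5 Measure and Circuit Size in Exponential Space

Corollary 3.6 determines the median $M(n)$ to within $O(2^n/n^2)$. We now show that typical circuit size is far closer to $M(n)$ than this.

Changing one bit of a truth table changes its circuit size by $O(n)$; see, for example, [11]. The bounded-differences inequality then gives a window of width about $n2^{n/2}$. We replace single-bit changes by equally cheap changes that generate an expander.

A random truth table $G$ has *bias at most $\varepsilon$* if, for every nonempty $S\subseteq\{0,1\}^n$,

$$\big|\mathbb E\,(-1)^{\sum_{x\in S}G(x)}\big|\le\varepsilon .$$

This notion is due to Naor and Naor [21]. The next proof combines isolation by hashing [24] with the powering construction of Alon, Goldreich, Håstad, and Peralta [1].

**Lemma 5.1.** *For all sufficiently large $n$, there is a random truth table $G$ of bias at most $2^{-n^{1/3}}$ that always satisfies $CS(G)=O(n)$.*

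**Proof:** Let $k=\lceil n^{1/3}\rceil+3$ and $K=2^k$. Choose $H$ and $H'$ independently as in Fact 2.2. Let $V(x)$ consist of the number of leading zeros of $H(x)$, written in $\lceil\log(n+1)\rceil$ bits, followed by the first $2k$ bits of $H'(x)$. Then $V(x)$ has $r=O(k)$ bits and is computed by $O(n)$ gates.

Choose $\gamma,\gamma'$ independently and uniformly from the field of order $2^{r+k}$. Reading $V(x)$ as an integer, let

$$G(x)=\langle\gamma^{V(x)},\gamma'\rangle,$$

the inner product modulo 2 of the coordinate vectors. The power is computed by $r$ conditional multiplications by the hard-wired elements $\gamma^{2^i}$. This takes $O(k^3)=O(n)$ gates.

Fix a nonempty $S\subseteq\{0,1\}^n$. If $|S|<2K$, let $j=0$. Otherwise choose $j\le n$ with $K\le2^{-j}|S|<2K$. Let $Z$ be the set of all $x\in S$ for which $H(x)$ begins with at least $j$ zeros. By pairwise independence and Chebyshev's inequality, $0<|Z|<4K$ except with probability at most $1/K$.

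Fix $H$ with this property, and fix $x_0\in Z$. The probability that another member of $Z$ agrees with $x_0$ on the first $2k$ bits of $H'$ is at most $4K/K^2$. Members of $S\setminus Z$ differ from $x_0$ in their number of leading zeros. Thus, except with total probability at most $5/K$, some value of $V$ occurs exactly once on $S$.

In that event, $\sum_{x\in S}X^{V(x)}$ is a nonzero polynomial of degree less than $2^r$. It vanishes at $\gamma$ with probability at most $1/K$. When it does not vanish, the choice of $\gamma'$ makes $\sum_{x\in S}G(x)$ uniform modulo 2. The bias is therefore at most $6/K\le2^{-n^{1/3}}$. □

**Lemma 5.2.** *There is an integer $a$ such that, for all sufficiently large $n$ and uniformly random $u\in\{0,1\}^{2^n}$,*

$$\Pr\big[\,|CS(u)-M(n)|>an\,\big]\le2^{-n^{1/3}}.$$

**Proof:** Take $G$ from Lemma 5.1, independent of $u$, and let $\varepsilon=2^{-n^{1/3}}$. Choose $a$ so that $CS(u\oplus G)\le CS(u)+an$ always holds. For an integer $\theta$, let

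$$X=\{u:CS(u)\le\theta\},\qquad Y=\{u:CS(u)>\theta+an\},$$

and let $p$ and $q$ be their probabilities. The events $u\in X$ and $u\oplus G\in Y$ never occur together. Expanding the two indicator functions in characters, and applying the Cauchy–Schwarz inequality and Parseval's identity, gives

$$0=\mathbb E\big[1_X(u)1_Y(u\oplus G)\big]=\sum_S\widehat{1_X}(S)\,\widehat{1_Y}(S)\,\mathbb E\,(-1)^{\sum_{x\in S}G(x)}\ \ge\ pq-\varepsilon\sqrt{pq}.$$

Hence $pq\le\varepsilon^2$.

For $\theta=M(n)$ we have $p\ge\frac12$, so the upper tail has probability at most $2\varepsilon^2$. For $\theta=M(n)-an-1$ we have $q\ge\frac12$, so the lower tail has probability at most $2\varepsilon^2$. Finally, $4\varepsilon^2\le\varepsilon$ for large $n$. □

**Theorem 5.3.** *There is a constant $a$ for which the following hold.*

1. *The set of languages $A$ such that $|CS_A(n)-M(n)|>an$ for infinitely many $n$ has pspace-measure 0, and hence measure 0 in ESPACE.*
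2. *If $\Delta$ counts approximately, then the set of languages $A$ such that $CS_A(n)<M(n)-an$ for infinitely many $n$ has $\Delta$-measure 0. In particular, it has measure 0 in $\Delta_3^{\mathrm E}$.*

**Proof:** Suppose that Lemma 4.1 applies to sets $B_n$ whose density is at most $4\cdot2^{-n^{1/3}}$ for large $n$. For $n\ge1$, let $d_n(w)=2^{|u|}\nu_n(u)$, where $u$ is the part of $w$ lying in slice $n$. Each $d_n$ is a martingale with initial value 1, and so is

$$d=\sum_{n\ge1}\frac{d_n}{n(n+1)}.$$

If $n_0\ge1$ is the first slice that $w$ has not entered, then the terms with $n\ge n_0$ sum to $1/n_0$. Hence $d$ is a $\Delta$-martingale.

If $n$ is large and the $n$th slice of $A$ lies in $B_n$, then at the end of that slice

$$d\ \ge\ \frac{2^{n^{1/3}}}{12\,n(n+1)}.$$

So $d$ is unbounded on every $A$ that has infinitely many such slices.

Take $a$ from Lemma 5.2. For part 1, use $B_n=\{u:|CS(u)-M(n)|>an\}$. Exhaustive search computes $M(n)$ and decides $B_n$ in space $2^{O(n)}$, and Lemma 5.2 gives the density bound.

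For part 2, compute estimates $N(n,t)\le\tilde N(n,t)\le2N(n,t)$ for $0\le t\le2^n$. Let $\theta(n)$ be the largest such $t$ with

$$\tilde N(n,t)\le2\cdot2^{\,2^n-\lfloor n^{1/3}\rfloor},$$

or 0 if there is none. For large $n$, Lemma 5.2 shows that $t=M(n)-an-1$ qualifies. The set $B_n=\{u:CS(u)\le\theta(n)\}$ therefore contains every $u$ with $CS(u)<M(n)-an$. By the choice of $\theta(n)$, its density is at most $4\cdot2^{-n^{1/3}}$. □

Thus $\mathrm{SIZE}(M(n)+an)$ has measure 1 in ESPACE, while $\mathrm{SIZE}(M(n)-an-1)$ has measure 0 there. By Corollary 3.6, the latter class contains $\mathrm{SIZE}\big(\frac{2^n}n(1+\frac{\beta\log n}n)\big)$ for every $\beta<1$. Theorem 5.3 therefore strengthens the almost-everywhere lower bounds of [18, 7] in ESPACE and $\Delta_3^{\mathrm E}$ to within $O(n)$ gates of the threshold.

We have not determined the bounded term in the expansion of $M(n)$, which may depend on the basis. Nor do we know whether $L(n)-M(n)$ is polynomially bounded.
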